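\documentclass[twocolumn,amsmath,amssymb,aps,prx]{revtex4-2}
\begin{document}

\title{Imprinting persistent currents of arbitrary winding number in fermionic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical phase imprinting rapidly sets a fermionic superfluid ring into quantized circulation, but the accompanying excitations grow with the winding number $w$. The experiment that demonstrated the method reached $w=6$ with one pulse and $w=9$ with several. Here, we show theoretically how to remove this growth. The discontinuity of the light gradient is hidden inside a barrier, and the whole pattern turns at the velocity already acquired by the gas. For a thin ring and an impenetrable barrier, the many-body dynamics reduces exactly to that of a gas at rest, at any interaction strength, temperature and pulse duration. The mean angular momentum per pair is exactly $w\hbar$, while the heating and the probability of a wrong winding number depend on $w$ only through its parity. We derive bounds for barriers of finite height and rings of finite width. Within the order-parameter description, we also eliminate the remaining excitations. We give a closed-form pulse that transfers a thin ring to any $w$ with unit fidelity, and prove that an exact transfer is possible in a planar annulus of any width, in an arbitrarily short time.
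\end{abstract}

\maketitle

\section{INTRODUCTION}

The phase of a superfluid winds an integer number $w$ of times around a closed loop. The associated flow can outlive every other excitation of the system \cite{Byers,Bloch}. In ultracold gases such currents have been produced with Raman transitions \cite{Ryu,Moulder} and by stirring \cite{Wright,Cai}, and their controlled preparation is the first step in operating many atomtronic circuits \cite{Polo}.

Del Pace \textit{et al.} \cite{DelPace} showed that a pulsed azimuthal light gradient creates persistent currents throughout the crossover from a Bose-Einstein condensate (BEC) to a Bardeen-Cooper-Schrieffer (BCS) superfluid. A single pulse gave up to $w=6$. Pulse trains gave $w=8$, $9$ and $6$ in the BEC, unitary and BCS regimes. The difficulty is that a light intensity is single valued, so the gradient must be closed by a steep antigradient \cite{Zheng}. The resulting density depletion mediates the transfer of angular momentum \cite{Chen}, but it also seeds vortices. Gross-Pitaevskii simulations identify it as the cause of the ceiling: a realistic imprint saturates at $w=7$, whereas an ideal one does not saturate \cite{Xhani}.

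Several remedies have been explored. Kumar \textit{et al.} \cite{Kumar} covered the antigradient with a static barrier and numerically optimized an instantaneous imprint, obtaining target populations of about $0.9$ for $w\le3$ without damping. A related scheme prepares superpositions of currents with fidelities above $90\%$ \cite{Testa}. Localized clouds can be accelerated to very large angular momenta \cite{Pandey}. Closest to our approach, Schloss \textit{et al.} \cite{Schloss} proposed to gather the atoms in a well, accelerate it and release them. Their shortcut is approximate on a ring, and was tested on single atoms and small Tonks-Girardeau gases. Very recently, the nonlinear Schr\"odinger equation was proved to be exactly controllable in small time in one dimension \cite{NersesyanExact,Buffe}, and approximately controllable on tori, including changes of winding \cite{NersesyanApprox}. These theorems concern a single classical field, rather than a strongly correlated Fermi gas.

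In this work, we introduce a co-moving imprint and analyze it with the full many-body Hamiltonian. It combines the barrier of Ref.~\cite{Kumar} with the compensation of inertial forces known from fast atomic transport \cite{Masuda,Torrontegui11}. In a thin ring, it prepares every $w$ with the same optical resolution and gradient intensity, and adds no excitation to that caused by opening the barrier. We then treat finite barriers and finite widths. Finally, we construct potentials that leave no excitation at all in the order parameter. All results are analytical, and experimental parameters are taken from Ref.~\cite{DelPace}.

\section{LIMITS OF A STATIC IMPRINT}

We consider $N=2N_p$ fermions of mass $m$ in two spin states, with pair mass $M=2m$ and Hamiltonian
\begin{equation}
H=\sum_j\Big[\frac{\mathbf p_j^2}{2m}+V_{\rm trap}(r_j,z_j)\Big]+H_{\rm int}.
\end{equation}
The trap is confining and bounded below. The interaction is a bounded central potential of arbitrary strength, so the scattering length is unrestricted. We write $\ell_j=-i\hbar\partial_{\theta_j}$, $L=\sum_j\ell_j$ and $K=\sum_j\ell_j^2/2mr_j^2$. Then $H\ge K-C$ for some constant $C$.

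By a \emph{thin ring} we mean the model in which $r_j$ is replaced by a fixed radius $R$ in $K$. This neglects curvature across the channel, but retains all transverse motion. An ideal current of winding $w>0$ has $L=N_pw\hbar$ and flow energy $w^2E_1$, where
\begin{equation}
E_1=N\hbar^2\,\overline{r^{-2}}/8m
\end{equation}
and the bar denotes an average over the atoms.

The gas always starts in a Gibbs state or its zero-temperature limit. Such a state carries no current. It is also passive: no unitary operation lowers its mean energy \cite{Pusz}.

A static pattern has two limitations. First, let an instantaneous pulse imprint a pair phase $\phi(\theta)$ that rises by $2\pi w$ and falls back within an angle $\delta$. Since $\oint\phi'd\theta=0$, the mean angular momentum remains zero \cite{Zheng}. The Cauchy-Schwarz inequality on the two arcs gives the deposited energy
\begin{equation}
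\Delta E=E_1\oint\frac{d\theta}{2\pi}\,\phi'^2\ \ge\ \frac{4\pi^2}{\delta(2\pi-\delta)}\,w^2E_1 .
\label{static}
\end{equation}
For the experimental $\delta=0.15$, this is about $43$ times the desired flow energy. Real pulses create a current only because the atoms move during the exposure.

Second, a longer pulse cannot give an arbitrarily large current. A rectangular pulse of peak-to-peak height $U_0$ per pair supplies at most $N_pU_0$, by energy conservation. Suppose that it leaves a thin ring with $\langle L\rangle=N_pw\hbar$. Removing the nearest even winding $w_e$ by a boost lowers the energy by $E_1[w^2-(w-w_e)^2]$. Passivity therefore requires
\begin{equation}
w^2\le 1+N_pU_0/E_1 .
\label{ceiling}
\end{equation}

\section{CO-MOVING IMPRINTING ACROSS THE BEC-BCS CROSSOVER}

Let $\varphi=\theta-\Theta(t)\in(-\pi,\pi]$ be the angle measured from a rotating axis. A barrier $b(\varphi,t)\ge0$, even in $\varphi$, initially excludes the atoms from an arc $D$ centered on $\varphi=\pi$. The gas is in the Gibbs state $\rho_B$ of $H_B=H+\sum_jb(\varphi_j,0)$, with energy $E_B$. Let $\zeta(\varphi)$ be any smooth periodic function equal to $\varphi$ outside $D$. Its antigradient lies inside $D$, whose size is set by the optical resolution.

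The potential applied to each atom is
\begin{equation}
U=b(\varphi,t)-\hbar\dot k\,\zeta(\varphi)-\frac{\hbar^2k^2}{2mr^2},
\qquad \dot\Theta=\frac{\hbar k}{mR^2}.
\label{protocol}
\end{equation}
The function $k(t)$ goes from $0$ to $w/2$ in a time $t_I$, during which the barrier keeps its shape. Afterwards $k$ stays constant, and the barrier is lowered to zero while it continues to turn. The last term of $U$ balances the centrifugal force and remains part of the trap. It is a constant in a thin ring. In a wide ring, $R$ is a free parameter.

We write the wavefunction as
\begin{equation}
\Psi(\{\theta_j\})=e^{ik\sum_j\varphi_j}\,\Phi(\{\varphi_j\})\equiv G\Phi .
\label{gauge}
\end{equation}
While the ring is cut, this is allowed for every real $k$. Once the barrier opens, $\Phi$ is periodic in each angle for even $w$ and antiperiodic for odd $w$.

The time derivative of the phase factor contributes $\hbar\dot k\varphi_j$, which cancels the light gradient wherever atoms are present. The rotation of the axis contributes $-\dot\Theta L$. The azimuthal and centrifugal terms of each atom become
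\begin{align}
&\frac{(\ell+\hbar k)^2}{2mr^2}-\dot\Theta(\ell+\hbar k)-\frac{\hbar^2k^2}{2mr^2}\nonumber\\
&\quad=\frac{\ell^2}{2mr^2}+\frac{\hbar k}{m}\Big(\frac1{r^2}-\frac1{R^2}\Big)\ell-\frac{\hbar^2k^2}{mR^2}.
\end{align}
The interaction is unchanged. Up to a number, $\Phi$ thus evolves with
\begin{gather}
H'(t)=H+\sum_jb(\varphi_j,t)+k(t)W,\label{Hprime}\\
W=\frac{\hbar}{m}\sum_j\Big(\frac1{r_j^2}-\frac1{R^2}\Big)\ell_j .\nonumber
\end{gather}

In a thin ring $W=0$, and $k$ disappears from the dynamics. Define a \emph{reference run} in which the gas starts in $\rho_B$, no gradient is applied, and the barrier is lowered with the same ramp without moving. Call its state $\rho_+(t)$ for periodic and $\rho_-(t)$ for antiperiodic boundary conditions. We have obtained our main result,
\begin{equation}
\rho(t)=G\,\rho_\pm(t)\,G^\dagger,\qquad \pm1=(-1)^w .
\label{main}
\end{equation}
It holds for every $w$, every ramp $k(t)$, every interaction strength and every temperature.

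Equation~(\ref{main}) has three consequences. First, the acceleration excites nothing, since $\rho_\pm=\rho_B$ until $t_I$. It creates no phonons, vortices or broken pairs, even when the flow exceeds the speed of sound.

Second, the reference run is symmetric under $\varphi\to-\varphi$ and so has $\langle L\rangle=0$. Once the barrier is gone,
\begin{equation}
\langle L\rangle=N_pw\hbar,\qquad \langle H\rangle=w^2E_1+{\rm Tr}\,\rho_\pm H .
\label{LE}
\end{equation}
The excess energy, which grows as $w^2$ in Eq.~(\ref{static}), now takes only two values.

Third, $G$ rotates the pair field and multiplies it by $e^{iw\theta}$. The distribution of phase windings is therefore that of the reference run, shifted by $w$. Every even $w$ is prepared as reliably as $w=0$, and every odd $w$ as reliably as $w=1$. The two cases differ by the sign that a single atom acquires around the ring \cite{Byers}. Opening a static barrier is how the rings of Ref.~\cite{DelPace} were loaded, and without imprinting they were always found at $w=0$.

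A linear ramp takes $t_I\simeq wh/U_0$, the duration of an ordinary pulse, but Eq.~(\ref{ceiling}) no longer applies. The barrier exerts no net torque, so the gradient supplies all the angular momentum. Moreover, the target is fixed by the rotation frequency. An error in the gradient amplitude enters Eq.~(\ref{Hprime}) only as a temporary tilt of the resting gas. For a relative error $\epsilon$, the tilt deposits at most $|\epsilon|N_pU_0$, whatever the value of $w$.

The barrier need not be strictly impenetrable. For a finite height $b_0$, we show in Appendix A that at all times $t\ge t_I$
\begin{equation}
\tfrac12\big\|\rho-G\rho_\pm G^\dagger\big\|_1\le2\sqrt{N_b}+\eta\,t_I/\hbar .
\label{leak}
\end{equation}
Here $N_b$ is the mean number of atoms in the core of the barrier, and $\eta$ is determined by the wavefunctions in that core. Both are properties of the gas at rest, and both vanish as $b_0\to\infty$. At given $t_I$, the bound is independent of $w$ and of the shape of the antigradient.

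As an illustration, take $^6$Li, $R=15\,\mu$m and the experimental rate of one quantum per $0.13$\,ms. Reaching $w=30$ takes $t_I=3.9$\,ms, with a final rotation frequency of $112$\,Hz. The pattern then advances by $0.5\,\mu$m in one $50\,\mu$s frame of the micromirror device of Ref.~\cite{DelPace}. Our analysis assumes continuous motion, so a faster modulator would be preferable.

\section{RINGS OF FINITE WIDTH}

In a wide ring, a rigidly turning barrier cannot match the $1/r$ flow everywhere. The mismatch is the term $kW$, which grows with $w$ and makes $H+kW$ the energy in the rotating frame. It can still be controlled without approximation.

Assume an impenetrable barrier, a nondecreasing $k(t)$, and a barrier ramp that is nonincreasing at every point. Appendix B shows that, at all times after the opening,
\begin{equation}
\langle H+kW\rangle_\Phi\le E_B .
\label{work}
\end{equation}
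Equality is attained by an instantaneous imprint followed by an instantaneous opening. In this measure, a co-moving pulse of any duration does at least as well as a pulse of infinite intensity.

Let $E_*$ be the lowest mean value of $H$ in the uncut ring, among all states with the entropy of $\rho_B$ and all twisted boundary conditions. The cost of the cut, $E_{\rm cut}=E_B-E_*$, is independent of $w$. For a gas confined to $R_{\rm in}\le r\le R_{\rm out}$, the choice $R^2=R_{\rm in}R_{\rm out}$ limits the velocity mismatch to
\begin{equation}
u=\frac{\hbar w}{M}\Big(\frac1{R_{\rm in}}-\frac1{R_{\rm out}}\Big).
\end{equation}
The rotating-frame energy then exceeds its minimum at the same entropy by
\begin{equation}
E_{\rm exc}\le E_{\rm cut}+\tfrac12Nmu^2+u\sqrt{2mN(E_*+C)} .
\label{heat}
\end{equation}
Only the middle term is quadratic in $w$. It equals $0.54\,w^2E_1$ for a uniform ring with radii of $10$ and $20\,\mu$m, and $0.03\,w^2E_1$ for radii of $17$ and $20\,\mu$m. The corresponding coefficient in Eq.~(\ref{static}) is $43$. The last term is absent for bosonic molecules at zero temperature. For fermions it can be large, and Eq.~(\ref{heat}) then mainly constrains the growth at large $w$.

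Equation~(\ref{work}) also constrains the circulation, for any choice of $R$. Suppose that at some later time the azimuthally averaged flow is irrotational, with velocity $\hbar w'/Mr$. Then
\begin{equation}
|w'-w|\le\sqrt{E_{\rm cut}/E_1}+2|\varepsilon|w,\quad
\varepsilon=\frac{1}{R^2\,\overline{r^{-2}}}-1,
\label{circ}
\end{equation}
where $E_1$ and $\varepsilon$ are evaluated at that time. When $R$ matches the radial profile, so that $\varepsilon=0$, the error bound does not grow with $w$. Estimating $E_{\rm cut}$ as pressure times excluded volume for $\delta=0.15$ gives about $2$ quanta in the BEC regime and $6$ at unitarity. The bound thus does not resolve single quanta, but it allows for an arbitrarily abrupt opening.

\section{EXACT TRANSFER OF THE ORDER PARAMETER}

Two sources of excitation remain: the opening of the barrier and the shear. Both can be eliminated when the superfluid is described by
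\begin{equation}
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+V+\mu(|\psi|^2)\Big]\psi .
\label{NLS}
\end{equation}
This is the Gross-Pitaevskii equation for $\mu\propto n$. Other equations of state $\mu(n)$ give an effective zero-temperature model of the crossover, which omits pair breaking.

We prescribe $\psi$ and read off $V$, as in the fast-forward method \cite{Masuda,Torrontegui12,Garaot}. The obstacle is that $\psi$ must vanish somewhere to change its winding, and $V$ generally diverges there.

On a circle, the following solution avoids the divergence. Choose $0<\gamma<1/2$ and set
\begin{gather}
\tau=\frac{\hbar w^2t}{MR^2},\qquad x=w\theta-\frac\tau2,\qquad \tan\alpha=e^{\gamma\tau},\nonumber\\
s={\rm sech}\,\gamma\tau,\quad c=-\tanh\gamma\tau,\quad P=1-2\gamma s\sin x .\nonumber
\end{gather}
As verified in Appendix C,
\begin{equation}
\psi=\sqrt{n_0}\;P^{1/2+i\gamma c}\big(\cos\alpha-\sin\alpha\,e^{ix}\big)
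\label{psi}
\end{equation}
solves Eq.~(\ref{NLS}) in the real potential
\begin{align}
V&=\frac{\hbar^2w^2}{MR^2}\,\mathcal V-\mu\big(n_0P\,[1-s\cos x]\big),\label{V}\\
\mathcal V&=\gamma^2s^2\ln P+\frac{\gamma s}{2P}\big[\sin x-2\gamma(s+\cos x)\big]\nonumber\\
&\quad+\frac{\gamma s\,(1+4\gamma^2c^2)}{2P}\Big[\sin x-\frac{\gamma s\cos^2x}{P}\Big].\nonumber
\end{align}
Since $P\ge1-2\gamma>0$, the potential stays bounded, even at $t=0$ when $w$ phase slips occur simultaneously. The solution starts from the uniform state at rest and ends in the uniform state of winding $w$. It approaches both limits as $e^{-\gamma|\tau|}$. To first order in $\gamma$, $\mathcal V=\gamma s\sin x$ is a Bragg pulse with the Rosen-Zener envelope \cite{Rosen}. The other terms cancel all final population of unwanted modes.

This pulse becomes faster as $w$ grows. For $w=10$, $\gamma=1/4$ and $R=15\,\mu$m, its time constant is $1.7$\,ms and its spatial period is $9.4\,\mu$m.

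An exact transfer is also possible at finite width. Consider a planar annulus $0<r_1\le r\le r_2$ with $\partial_r\psi=0$ at the edges, which may lie far beyond the optical walls. Let $f_0(r)$ and $f_w(r)e^{iw\theta}$ be stationary states of equal norm, with smooth positive profiles. Appendix C proves that for every $w$ and every duration $T>0$, a smooth solution of Eq.~(\ref{NLS}) connects them exactly in time $T$. The potential is $V=V_{\rm lin}-\mu(|\psi|^2)$, with $V_{\rm lin}$ real and smooth. It is obtained by solving linear problems only.

In the two-dimensional mean-field description, the attainable fidelity is therefore exactly one for every $w$, compared with the target populations of about $0.9$ in Ref.~\cite{Kumar}. The statement is exact and two-dimensional, unlike those of Refs.~\cite{NersesyanExact,Buffe,NersesyanApprox}. It does use a freely shaped potential, whereas those works need only finitely many fixed profiles.

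\section{CONCLUSIONS AND OUTLOOK}

We have shown that the loss of quality at large winding number is not intrinsic to optical imprinting. In a thin ring, a barrier that travels with the gas makes the preparation of any current equivalent to opening a ring at rest. This identity needs no theory of the strongly interacting state, so it applies equally to BEC, unitary and BCS superfluids. At the order-parameter level, the remaining excitations can be removed at any width.

These results concern preparation, and they await an experimental test. They do not raise the critical current in the presence of a static defect, for which other strategies exist \cite{Pezze}. We have not proved single-quantum accuracy for the many-body dynamics of a wide ring. Nor have we bounded the intensity needed for the exact transfer in an annulus, or the sensitivity of the order-parameter pulses to errors in $\mu(n)$.

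A direct test would compare the heating and winding statistics of a narrow ring at $w=0$ and at large even $w$, which Eq.~(\ref{main}) predicts to coincide. The same protocol would allow the intrinsic decay of fast fermionic currents \cite{XhaniFermi} to be studied separately from the excitations left by their preparation.

\section*{APPENDIX A: BARRIER OF FINITE HEIGHT}

Take arcs $D\subset D_1\subset D_2$, each in the interior of the next. Let $b$ be $b_0$ times a fixed nonnegative profile, which is at least $1$ on $D_2$ and vanishes on some other arc. Let $N_b$ be the mean number of atoms in $D_1$.

For $t\le t_I$, replace $\varphi_j$ by the periodic function $\zeta(\varphi_j)$ in the phase of Eq.~(\ref{gauge}), and call this transformation $G_\zeta$. Up to a number, the thin-ring Hamiltonian becomes $H_B$ with
\begin{equation}
\ell_j\to\ell_j+\hbar k\,[\zeta'(\varphi_j)-1].
\end{equation}
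It acts as $H_B$ on any function that vanishes whenever an atom is in a neighborhood of $D$.

Choose a smooth $0\le\chi\le1$ that is $0$ near $D$ and $1$ outside $D_1$, and put $F=\prod_j\chi(\varphi_j)$. For $H_B\Psi_n=E_n\Psi_n$, define $\eta_n=\|[H,F]\Psi_n\|$. The function $e^{-iE_nt/\hbar}F\Psi_n$ solves the transformed equation up to a residual of norm $\eta_n$, for every $k(t)$. By Duhamel's formula, it differs from the true evolution of $F\Psi_n$ by at most $\eta_nt_I/\hbar$.

Since $G_\zeta F=GF$, the evolution of $\Psi_n$ in the laboratory differs from $G\Psi_n$, up to a phase, by at most
\begin{equation}
2\|(1-F)\Psi_n\|+\eta_nt_I/\hbar .
\end{equation}
The function $(1-F)^2$ is no larger than the number of atoms in $D_1$. Averaging with the Gibbs weights $p_n$ gives Eq.~(\ref{leak}) at $t_I$, with $\eta^2=\sum_np_n\eta_n^2$. At later times $k=w/2$, and Eq.~(\ref{Hprime}) is exact for any barrier. The trace distance is then conserved.

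It remains to show that the bound vanishes at large $b_0$. Let $\nu_n$ be the mean number of atoms in $D_2$ in the state $\Psi_n$. From $H\ge-C$ we have $\nu_n\le(E_n+C)/b_0$. Take a smooth $0\le\lambda\le1$, equal to $1$ on $D_1$ and supported in $D_2$, and write $\lambda_j=\lambda(\varphi_j)$. The eigenvalue equation gives
\begin{equation}
\langle\lambda_j\Psi_n|H_B-E_n|\lambda_j\Psi_n\rangle=\frac{\hbar^2}{2mR^2}\|\lambda_j'\Psi_n\|^2 .
\end{equation}
Because the interaction is bounded, $C$ can be chosen so that $H_B\ge K-C$ holds without exchange symmetry. Hence $\|\partial_{\varphi_j}(\lambda_j\Psi_n)\|^2\le C_1(E_n+C_1)\nu_n$.

The commutator $[H,F]\Psi_n$ involves only $\Psi_n$ and $\partial_{\varphi_j}\Psi_n$ with $\varphi_j\in D_1$. It follows that $\eta_n^2\le C_2(E_n+C_2)^2/b_0$. The constants depend on $N$, but not on $n$, $w$ or $b_0$.

By the min-max principle, each $E_n$ lies between the corresponding eigenvalues of the uncut ring and of a ring with a hard barrier. The thermal averages of $E_n$ and $E_n^2$ are thus bounded uniformly in $b_0$. The right-hand side of Eq.~(\ref{leak}) is therefore $O(b_0^{-1/2})$.

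\section*{APPENDIX B: MANY-BODY BOUNDS AT FINITE WIDTH}

\subsection{Energy in the rotating frame}

All operator averages here refer to $\Phi$. During the ramp, set $Q=\langle H_B+kW\rangle-E_B$, so that $\dot Q=\dot k\langle W\rangle$. The state is a unitary image of $\rho_B$. Passivity gives $\langle H_B\rangle\ge E_B$, and hence, for $k>0$,
\begin{equation}
\frac{d}{dt}\frac Qk=-\frac{\dot k}{k^2}\big(\langle H_B\rangle-E_B\big)\le0 .
\end{equation}
As $k\to0$, the ratio $Q/k$ tends to ${\rm Tr}\,\rho_BW$, which vanishes by time-reversal symmetry. Thus $Q\le0$. A similar monotonicity argument is used in quantum annealing \cite{Callison}.

During the opening, the energy changes at the rate $\sum_j\langle\partial_tb(\varphi_j,t)\rangle\le0$. Afterwards it is conserved. This proves Eq.~(\ref{work}).

Next, write $kW=\sum_jv(r_j)\,\ell_j/r_j$ with $v(r)=(\hbar w/M)(1/r-r/R^2)$, so that $|v|\le u$. Any state with the entropy of $\rho_B$ has $\langle H\rangle=E_*+X$ with $X\ge0$. The Cauchy-Schwarz inequality gives
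\begin{align}
|\langle kW\rangle|&\le u\sqrt{2mN\langle K\rangle}\nonumber\\
&\le u\sqrt{2mN}\,\big(\sqrt X+\sqrt{E_*+C}\big).
\end{align}
Since $X-u\sqrt{2mNX}\ge-Nmu^2/2$, every such state obeys
\begin{equation}
\langle H+kW\rangle\ge E_*-\tfrac12Nmu^2-u\sqrt{2mN(E_*+C)} .
\end{equation}
Subtracting this from Eq.~(\ref{work}) gives Eq.~(\ref{heat}).

For $N_p$ bosonic molecules, the derivation holds with mass $M$ and final value $k=w$. The operator $H+kW+\sum_jMv(r_j)^2/2$ is then $H$ with a vector potential. The diamagnetic inequality $|(\nabla+i\mathbf A)\Phi|\ge|\nabla|\Phi||$ \cite{Lieb} bounds it below by the ground-state energy of $H$. This removes the last term of Eq.~(\ref{heat}) at zero temperature.

\subsection{Circulation}

For real $q$, multiplication by $e^{iq\sum_j\varphi_j}$ changes the boundary twist and preserves the entropy. By the definition of $E_*$,
\begin{equation}
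\langle H\rangle+\frac{\hbar q}{m}\sum_j\Big\langle\frac{\ell_j}{r_j^2}\Big\rangle+4q^2E_1\ge E_* .
\label{twist}
\end{equation}
Write the azimuthally averaged laboratory velocity as $\hbar\tilde w(r,z)/Mr$. The local angular momentum per atom in $\Phi$ is then $\hbar(\tilde w-w)/2$. Let $[\,\cdot\,]$ denote the spatial average with weight proportional to the density divided by $r^2$, and let $\Delta=[\tilde w]-w$.

The middle term of Eq.~(\ref{twist}) equals $4qE_1\Delta$. Choosing $q=-\Delta/2$ gives $\langle H\rangle\ge E_*+E_1\Delta^2$. Also,
\begin{equation}
\langle kW\rangle=-2wE_1\big[(r^2/R^2-1)(\tilde w-w)\big].
\end{equation}
Equation~(\ref{work}) now yields, for any flow profile,
\begin{equation}
\Delta^2\le\frac{E_{\rm cut}}{E_1}+2w\big[(r^2/R^2-1)(\tilde w-w)\big].
\end{equation}
For constant $\tilde w=w'$, the last term is $2\varepsilon w\Delta$. Solving the quadratic inequality gives Eq.~(\ref{circ}).

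\section*{APPENDIX C: ORDER-PARAMETER SOLUTIONS}
\setcounter{subsection}{0}

We set $\hbar=M=1$. It suffices to solve the linear Schr\"odinger equation with a real potential $V_{\rm lin}$. The same $\psi$ then solves Eq.~(\ref{NLS}) with $V=V_{\rm lin}-\mu(|\psi|^2)$.

\subsection{Closed-form pulse}

Let dots and primes denote $\partial_\tau$ and $\partial_x$. We have $s=\sin2\alpha$, $c=\cos2\alpha$, $\dot\alpha=\gamma s/2$, $\dot s=\gamma sc$ and $\dot c=-\gamma s^2$. Write Eq.~(\ref{psi}) as $\sqrt{n_0}\,e^{ix/2}P^pg$, with $p=\frac12+i\gamma c$ and
\begin{equation}
g=\cos\alpha\,e^{-ix/2}-\sin\alpha\,e^{ix/2}.
\end{equation}
On $P^pg$, the operator $i\partial_t+\partial_\theta^2/2R^2$ acts as $(w/R)^2(i\partial_\tau+\frac12\partial_x^2+\frac18)$. The constant cancels against $g''=-g/4$, leaving
\begin{equation}
\mathcal V=\frac{(i\partial_\tau+\frac12\partial_x^2)P^p}{P^p}+\frac{i\dot g+pP'g'/P}{g}.
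\label{split}
\end{equation}

Using $\dot P=\gamma c(P-1)$, $P''=1-P$ and $p(p-1)=-\frac14-\gamma^2c^2$, the first term is
\begin{equation}
\gamma^2s^2\ln P-\Big(\frac14+\gamma^2c^2\Big)\Big(\frac{P-1}{P}+\frac{P'^2}{2P^2}\Big).
\end{equation}
For the second term, we use
\begin{align}
|g|^2&=1-s\cos x,\nonumber\\
ig^*\dot g&=\tfrac12\gamma s(\sin x-ic\cos x),\\
p\,g^*g'&=\tfrac14(s\sin x+2\gamma c^2-icP).\nonumber
\end{align}
Because $P'=-2\gamma s\cos x$, the imaginary parts cancel. The identity $s\sin^2x+c^2\cos x=(1-s\cos x)(s+\cos x)$ then gives
\begin{equation}
g^*\Big(i\dot g+\frac{pP'g'}{P}\Big)=|g|^2\frac{\gamma s}{2P}\big[\sin x-2\gamma(s+\cos x)\big].
\end{equation}
The factor $|g|^2$ divides out, which is why the zeros cause no singularity. Adding the two terms of Eq.~(\ref{split}) gives Eq.~(\ref{V}).

\subsection{Joining flows of equal winding}

Call $\psi$ \emph{admissible} if it is smooth, obeys $\partial_r\psi=0$ at the edges, and satisfies the continuity equation. If it has no zeros, then
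\begin{equation}
V_{\rm lin}=(i\partial_t\psi+\tfrac12\nabla^2\psi)/\psi
\end{equation}
is smooth, and the continuity equation makes it real.

Let $\psi_a$ and $\psi_b$ be admissible and free of zeros on a time interval, with equal norms and the same winding $\nu$. Choose a smooth $0\le\lambda(t)\le1$ that is $0$ near the start and $1$ near the end. Set $n=(1-\lambda)|\psi_a|^2+\lambda|\psi_b|^2$ and solve
\begin{equation}
\nabla\cdot(n\nabla S)=-\partial_tn-\frac{\nu}{r^2}\,\partial_\theta n,
\end{equation}
with $\partial_rS=0$ at the edges. The coefficient $n$ is positive, and the right-hand side integrates to zero. There is thus a unique single-valued solution of zero mean. It is smooth in space and time by elliptic regularity.

The field $\sqrt n\,e^{i(\nu\theta+S)}$ is admissible and has no zeros. By uniqueness, it agrees with $\psi_a$ near the start and with $\psi_b$ near the end, up to spatially uniform phases. Adding a smooth function of time to $S$ removes these phases.

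\subsection{Changing the winding in an annulus}

We change the winding during a short undriven evolution of the linear equation. This device is used on tori in Ref.~\cite{NersesyanApprox}. Here it must work at all radii at once.

Let $H_0=-\frac12\nabla^2+\nabla^2f_0/2f_0$ with Neumann conditions, so that $H_0f_0=0$. With $x=w\theta$, define
\begin{equation}
Y=(2-\sin x)(1-e^{ix}),\qquad \psi=e^{-iH_0t}f_0Y .
\end{equation}
Only four angular harmonics occur. Each obeys a regular radial Sturm-Liouville problem, whose form domain $H^1(r_1,r_2)$ embeds in the continuous functions. The initial state lies in the domain of $H_0$, and $H_0f_0Y=-w^2f_0Y''/2r^2$ lies in the form domain. Therefore $\psi$ is differentiable in time in the uniform norm, and
\begin{equation}
\psi/f_0=Y+\tfrac i2\sigma Y''+o(t),\qquad \sigma=w^2t/r^2 .
\label{expand}
\end{equation}

We compare this with
\begin{equation}
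Z=(2-\sin x)\big(1-e^{ix+(1-i)\sigma/2}\big),
\end{equation}
which equals $Y$ at $t=0$. Since $Y''(0)=2(1+i)$, the terms linear in $\sigma$ in $Z$ and in Eq.~(\ref{expand}) both equal $(i-1)\sigma$ at $x=0$. Let $d$ be the distance from $x$ to $2\pi\mathbb Z$. For small $|t|$, uniformly on the annulus,
\begin{equation}
|\psi/f_0-Z|\le C_3|t|d+o(|t|),\quad |Z|\ge C_4(|t|+d),
\end{equation}
with $C_4>0$.

Hence there is a $t_0\le T/4$ such that $|\psi/f_0-Z|<|Z|$ for $0<|t|\le2t_0$. At these times, $\psi$ has no zeros and has the winding of $Z$. The exponential in $Z$ has modulus $e^{\sigma/2}$, so this winding is $0$ for $t<0$ and $w$ for $t>0$.

The eigenfunction expansion of each harmonic converges in the form norm, uniformly in time, and hence uniformly in space. A sufficiently long finite truncation therefore has no zeros, and the same windings, for $t_0\le|t|\le2t_0$. After normalization, it is a smooth admissible solution in the potential $\nabla^2f_0/2f_0$.

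We use this solution for $|t|\le t_0$. By the previous subsection, we join $f_0$ to it on $[-2t_0,-t_0]$, and join it to $f_we^{iw\theta}$ on $[t_0,2t_0]$. Holding the final state for the remaining time $T-4t_0$ completes the construction.

\end{document}
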